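\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[super]{cite}
\usepackage[margin=2.5cm]{geometry}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf LARGE NEUTRINO MIXING FROM UNIVERSAL SUSY WITHOUT $R$-PARITY}

\bigskip
\begin{minipage}{13cm}\footnotesize
\centerline{ABSTRACT}\medskip
Minimal supergravity with three bilinear $R$-parity violating terms and exactly
universal soft terms is regarded as excluded by the large solar mixing angle.
We find a narrow region in which the model escapes this exclusion. There the
tree-level neutrino mass cancels against the bottom and tau loops in two
entries of the mass matrix, so that the muon Yukawa coupling can generate the
solar angle. Using one-loop renormalization group equations and the leading
terms of the mass matrix, we give an explicit point that reproduces the current
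best-fit values of both mass splittings, all three angles and the Dirac phase.
The cancellation is tuned at the $10^{-3}$ level. It implies a sum rule for the
neutrino masses.
\end{minipage}
\end{center}

\bigskip

The gauge symmetry and field content of the Standard Model (SM) leave no room
for a renormalizable interaction that violates baryon or lepton number. Its
minimal supersymmetric extension (MSSM) has no such protection, and $R$-parity
is normally imposed to restore it. Neutrino masses give a reason to do without
this symmetry. The most economical choice is to add only the terms
$\mu_iL_iH_u$ to the superpotential.\cite{hs} If the soft terms are universal
at the unification scale $M_X$, the three $\mu_i$ are the only parameters that
violate $R$-parity. Hempfling\cite{hempfling} used them to fix one neutrino
mass and two angles, scanned the supergravity parameters for the solar
splitting, and found that the solar and atmospheric solutions of 1996 could be
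accommodated.

Later work went against the model. When the electron and muon Yukawa couplings
are neglected, its mixing matrix has only two independent
angles,\cite{kn,ty} and a small $\theta_{13}$ forces a small $\theta_{12}$. The
full one-loop study of ref.~\citen{hirsch} also found only a small solar angle
for universal soft terms. Joshipura, Vaidya and Vempati\cite{jvv} estimated the
effect of the muon Yukawa coupling to be about four orders of magnitude too
small, and concluded that universality must be given up. Successful fits have
therefore used non-universal soft terms,\cite{hirsch,jvv,cjp} independent
sneutrino vacuum expectation values (VEVs),\cite{cmmm} or trilinear
couplings.\cite{ak}

Here we show that the original model, with nothing added, can fit all six
oscillation parameters. It is known that the sneutrino VEVs can be reduced by a
cancellation among the soft terms, and this has been used to adjust the mass
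hierarchy.\cite{ty,dhg} We go one step further and let the reduced tree-level
term cancel the loops themselves. We first identify the cancellation that is
needed, then show that it occurs in minimal supergravity, and finally give the
fits. All numbers follow from the formulas below by elementary arithmetic.

The universal soft terms are invariant under rotations of $(H_d,L_i)$, so we
may rotate the $\mu_i$ away at $M_X$. The down-type Yukawa couplings become
\begin{equation}
W\supset\Big(H_d+\sum_i\epsilon_iL_i\Big)
\Big(y_b\,QD^c+\sum_jy_j\,L_jE_j^c\Big),
\label{W}
\end{equation}
with $\epsilon_i=-\mu_i/\mu$ for small $\mu_i$. This form holds for any
$\mu_i$. The first factor is proportional to the original $H_d$, and the
antisymmetry of the $SU(2)$ product lets us eliminate $H_d$ from the second. We
neglect $y_e$, $y_d$ and $y_s$, and write
\[
x_i=y_i^2/y_\tau^2=(0,x,1),\qquad x=0.00346 .
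\]
Treat $\epsilon_i$ and the lepton Yukawa matrix as spurions of the lepton
flavor group. To all orders, the neutrino mass matrix then has the form
\begin{equation}
M_{ij}=m_*\,\epsilon_i\epsilon_jF_{ij},\qquad F_{ij}=F(x_i,x_j),\qquad
m_*=y_\tau^4v_d^2/m_{1/2},
\label{M}
\end{equation}
where $F$ is a symmetric power series with flavor-singlet coefficients and
$v_d=174\cos\beta$~GeV. The SM running below the superpartner scale $Q$ can be
absorbed in the $\epsilon_i$.

Each $\epsilon_i$ comes with a Yukawa coupling, and invariance under phase
rotations of $D^c$ and $E^c$ pairs each Yukawa coupling with a conjugate one.
Hence $M$ starts at fourth order in $y_b$ and $y_j$, where it contains two
factors of $\epsilon$ and none of $\epsilon^*$. At this order the function $F$
computed for small $\mu_i$ is therefore valid also for $\epsilon_i=O(1)$. We
work at this order, since $y_b^2$ and $y_\tau^2$ will be below $0.01$.

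The usual objection follows from eq.~(\ref{M}) at $x=0$. The vector
$(1/\epsilon_e,-1/\epsilon_\mu,0)$ is then a massless state, so $U_{\tau1}=0$
and $\tan\theta_{12}\tan\theta_{23}=\sin\theta_{13}$. This gives
$\sin^2\theta_{12}=0.024$ instead of the measured $0.304$. To see when the
limit $x\to0$ fails, define
\begin{gather}
P=F_{\mu\mu}-F_{e\mu},\qquad p=\frac{F_{\mu\mu}}{P},\qquad
q=\frac{F_{\mu\tau}}{\sqrt{PF_{\tau\tau}}},\nonumber\\
\zeta=\frac{F_{\mu\tau}-F_{e\tau}}{\sqrt{PF_{\tau\tau}}},\qquad
\zeta'=\frac{F_{ee}-2F_{e\mu}+F_{\mu\mu}}{P}.
\label{defs}
\end{gather}
With $u_{e,\mu}=\epsilon_{e,\mu}\sqrt{m_*P}$ and
$u_\tau=\epsilon_\tau\sqrt{m_*F_{\tau\tau}}$, eq.~(\ref{M}) is identical to
\begin{equation}
M=\begin{pmatrix}
(p-2+\zeta')\,u_e^2&(p-1)\,u_eu_\mu&(q-\zeta)\,u_eu_\tau\\
(p-1)\,u_eu_\mu&p\,u_\mu^2&q\,u_\mu u_\tau\\
(q-\zeta)\,u_eu_\tau&q\,u_\mu u_\tau&u_\tau^2
\end{pmatrix}.
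\label{texture}
\end{equation}
The $u_i$ are arbitrary complex numbers. Since $F$ is smooth and symmetric,
$P=O(x)$, $\zeta=O(\sqrt x)$ and $\zeta'=O(x)$. For generic soft terms
$p=O(1/x)$ and $q=O(1/\sqrt x)$, and the objection stands. Near a point where
\begin{equation}
F_{\mu\mu}=F_{\mu\tau}=0,\qquad P\neq0,\qquad F_{\tau\tau}\neq0,
\label{zero}
\end{equation}
however, $p$ and $q$ can be of order one. The smallness of $x$ is then absorbed
in $\epsilon_e$ and $\epsilon_\mu$ and no longer restricts $\theta_{12}$. The
question is whether minimal supergravity contains such a point.

We compute $F$ in the conventions of ref.~\citen{martin}, with $m_{1/2}$ and
$B\mu$ real and positive. Soft parameters are given in units of $m_{1/2}$. We
set
\[
\xi=-\mu\tan\beta,\qquad R=\frac{y_b^2}{y_\tau^2},\qquad
\ell=\frac{1}{8\pi^2}\ln\frac{M_X}{Q}.
\]
In the unrotated basis, minimizing the potential to first order in $\mu_i$
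gives the part of the sneutrino VEV that is not aligned with $\mu_i$:
\begin{equation}
v_i^*-\frac{\mu_i}{\mu}v_d=\frac{\mu_i}{\mu}\,v_d\,
\frac{m_{H_d}^2-m_{L_i}^2+(B-B_i)\,\xi}{m_L^2}
\equiv\epsilon_i\,v_d\,y_\tau^2\,k_i .
\end{equation}
The two differences vanish at $M_X$. With $t$ the logarithm of the
renormalization scale, they obey
\begin{align}
8\pi^2\frac{d}{dt}(m_{H_d}^2-m_{L_i}^2)&=3y_b^2(\Sigma_b+|A_b|^2)
+(y_\tau^2+y_\mu^2-y_i^2)(\Sigma_\tau+|A_\tau|^2),\nonumber\\
8\pi^2\frac{d}{dt}(B-B_i)&=3y_b^2A_b+(y_\tau^2+y_\mu^2-y_i^2)A_\tau ,
\end{align}
where $\Sigma_f$ is the sum of the three soft masses squared that meet at the
Yukawa vertex. Let $\sigma$ run linearly in $t$ from $0$ at $M_X$ to $1$ at
$Q$, and put $w_f=y_f^2(\sigma)/y_f^2(1)$. Integration gives
\begin{gather}
k_e=k+x\Delta,\qquad k_\mu=k,\qquad k_\tau=k-(1-x)\Delta,\nonumber\\
k=\frac{\ell\,(3RG_b+G_\tau)}{m_L^2},\qquad
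\Delta=\frac{\ell\,G_\tau}{m_L^2},\qquad
G_f=\int_0^1d\sigma\,w_f\left(\Sigma_f+|A_f|^2+A_f\xi\right).
\label{k}
\end{gather}

Gaugino exchange and the quark--squark and lepton--slepton
loops\cite{hs,ak} then yield
\begin{equation}
F_{ij}=-Tk_ik_j+C_b+C_\tau\left(1+x^2-x_i^2-x_j^2+x_ix_j\right).
\label{F}
\end{equation}
Here $T=\frac12(g^2/M_2+g'^2/M_1)=\frac45g_X^2$, where $g_X$ is the unified
coupling, and
\begin{equation}
C_b=\frac{3R^2}{8\pi^2}(A_b^*+\xi)f(m_Q^2,m_D^2),\quad
C_\tau=\frac{1}{8\pi^2}(A_\tau^*+\xi)f(m_L^2,m_E^2),\quad
f(a,b)=\frac{\ln(a/b)}{a-b}.
\label{C}
\end{equation}
The bracket in eq.~(\ref{F}) is
$\sum_{l,n}x_lx_n(\epsilon_i\delta_{ln}-\epsilon_l\delta_{in})
(\epsilon_j\delta_{ln}-\epsilon_n\delta_{jl})/\epsilon_i\epsilon_j$, which
follows from eq.~(\ref{W}). Apart from the $x$ dependence of this bracket,
eq.~(\ref{F}) is the mass matrix used in ref.~\citen{jvv}.

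The relative sign of the tree and loop terms is essential. The former has the
usual seesaw sign. For the latter, a scalar $\varphi=(\varphi_R+i\varphi_I)/\sqrt2$
that couples a neutrino with strength $y$ to a fermion of mass $m$ contributes
$+(y^2m/32\pi^2)\ln(m_R^2/m_I^2)$ when the scalars are heavy. A positive
left--right mixing $A_f+\xi$ makes $m_R^2>m_I^2$. The two terms thus have
opposite signs for large positive $\xi$, that is for $\mu<0$, in agreement with
eq.~(2.20) of ref.~\citen{ak}.

From eq.~(\ref{F}) we read off
\begin{gather}
F_{\mu\mu}=C_b+C_\tau-Tk^2,\qquad
F_{\mu\tau}=F_{\mu\mu}+(1-x)(Tk\Delta-C_\tau),\nonumber\\
F_{\tau\tau}=C_b+x^2C_\tau-Tk_\tau^2,\qquad P=xTk\Delta,\label{entries}\\
\zeta=x\,\frac{(1-x)C_\tau+T\Delta k_\tau}{\sqrt{PF_{\tau\tau}}},\qquad
\zeta'=x^2\,\frac{C_\tau-T\Delta^2}{P}.\nonumber
\end{gather}
Prescribed values of $F_{\mu\mu}$ and $F_{\mu\tau}$ are therefore obtained if
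\begin{equation}
G_b=\hat G_b\equiv\frac{m_L^2(\hat k-\hat\Delta)}{3R\ell},\qquad
G_\tau=\hat G_\tau\equiv\frac{m_L^2\hat\Delta}{\ell},
\label{cond}
\end{equation}
where
\[
\hat k=\sqrt{\frac{C_b+C_\tau-F_{\mu\mu}}{T}},\qquad
\hat\Delta=\frac{1}{T\hat k}
\left(C_\tau+\frac{F_{\mu\tau}-F_{\mu\mu}}{1-x}\right).
\]
When both entries vanish, $P=xC_\tau$ and
$F_{\tau\tau}=C_bC_\tau/(C_b+C_\tau)+O(x)$. The two inequalities in
eq.~(\ref{zero}) then hold automatically.

It remains to express eq.~(\ref{cond}) in terms of the parameters at $M_X$. We
take $M_X=2\times10^{16}$~GeV and $Q=14$~TeV, so that $\ell=0.355$. For the
couplings we use $g_X^2=0.45$, $R=4/3$ and $y_t(Q)=0.756$, which are rounded
values matching the running SM couplings at $Q$ to a few percent. Thus
$T=0.36$. We choose $A_0=ia_0$ with $a_0$ real, and drop terms of order
$a_0^2$, which will be below $10^{-4}$.

The one-loop equations have a well-known closed solution.\cite{il} Let
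\[
r_a=\frac{g_a^2}{g_X^2}=\frac{1}{1+0.16\,b_a\sigma},\qquad
b=(\tfrac{33}5,1,-3),
\]
and $c^t=(\frac{13}{15},3,\frac{16}3)$, $c^b=(\frac7{15},3,\frac{16}3)$,
$c^\tau=(\frac95,3,0)$. Define
\begin{gather*}
E_f=\prod_ar_a^{-c_a^f/b_a},\qquad K_f=\sum_a\frac{c_a^f}{b_a}(1-r_a),\qquad
S_f=\sum_a\frac{c_a^f}{b_a}(1-r_a^2),\\
N=1+\frac12\int_0^\sigma E_t\,d\sigma',\quad \rho=1-\frac1N,\quad
J=\frac{\sigma E_t}{2N}-\rho,\quad
D=3\rho\,m_0^2+\frac{\sigma E_tK_t}{2N}-J^2 .
\end{gather*}
The factor $\frac12$ in $N$ is $6\ell y_t^2(M_X)$. Then
\begin{align}
y_b^2&\propto E_bN^{-1/6},&A_b&=-K_b+\tfrac16J+ia_0(1-\tfrac16\rho),&
\Sigma_b&=3m_0^2+S_b-\tfrac16D,\nonumber\\
y_\tau^2&\propto E_\tau,&A_\tau&=-K_\tau+ia_0,&\Sigma_\tau&=3m_0^2+S_\tau .
\end{align}
In both cases the coefficient of $m_0^2$ in $\Sigma_f$ is three times that of
$ia_0$ in $A_f$. These two parameters therefore enter $G_f$ only through
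$z=m_0^2+ia_0\xi/3$.

\begin{table}[t]
\centering
\begin{tabular}{l|ccccc}
$\sigma$&0&1/4&1/2&3/4&1\\\hline
$\rho$&0&0.132&0.273&0.416&0.556\\
$w_b$&0.218&0.306&0.437&0.645&1\\
$-A_b$&0&0.368&0.788&1.300&1.981\\
$\Sigma_b+A_b^2$&0&0.896&2.337&4.757&9.187\\
$w_\tau$&0.526&0.631&0.744&0.867&1\\
$-A_\tau$&0&0.172&0.316&0.442&0.554\\
$\Sigma_\tau+A_\tau^2$&0&0.358&0.684&0.992&1.286
\end{tabular}
\caption{The running quantities that enter $G_b$ and $G_\tau$, for
$m_0=a_0=0$.}
\label{run}
\end{table}

Integrating the entries of table~\ref{run} with the five-point weights
$(7,32,12,32,7)/90$ gives
\begin{equation}
G_b=2.04+1.39\,z-0.538\,\xi,\qquad G_\tau=0.554+2.25\,z-0.249\,\xi .
\label{G}
\end{equation}
The soft masses are
$m_0^2+\sum_a2\mathcal C_a(1-r_a^2)/b_a-nD$, where $\mathcal C_a$ are the
Casimir invariants, $n=\frac16,\frac13,\frac12$ for $Q,U^c,H_u$, and $n=0$
otherwise. At the scale $Q$ we have
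\begin{align}
m_L^2&=0.420+m_0^2,&m_Q^2&=2.43+0.722\,m_0^2,&A_b&=-1.98+0.91\,ia_0,\nonumber\\
m_E^2&=0.139+m_0^2,&m_U^2&=1.74+0.444\,m_0^2,&A_\tau&=-0.554+ia_0,\label{low}\\
m_D^2&=2.41+m_0^2,&m_{H_u}^2&=-0.654+0.166\,m_0^2.\nonumber
\end{align}
Electroweak symmetry breaking fixes $\tan\beta$ once $\xi$ is known. We take
the larger root of
\begin{equation}
|\xi|^2=\tan^2\beta\;\frac{m_L^2-m_{H_u}^2\tan^2\beta}{\tan^2\beta-1}.
\end{equation}

We can now show that eq.~(\ref{zero}) has a solution. Take $a_0=0$, real
$\xi\ge1.98$ and $0\le m_0^2\le3$. For $F_{\mu\mu}=F_{\mu\tau}=0$,
\[
\hat G_b=\frac{m_L^2C_b}{0.852\sqrt{C_b+C_\tau}},\qquad
\hat G_\tau=\frac{m_L^2C_\tau}{0.213\sqrt{C_b+C_\tau}} .
\]
At fixed $m_0^2$, $\hat G_b$ vanishes at $\xi=1.98$. It increases with $\xi$,
because both $C_b$ and $C_b/C_\tau$ do. The function $G_b$ is positive at
$\xi=1.98$ and falls linearly. The first condition in eq.~(\ref{cond}) thus has
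a unique root $\xi(m_0^2)$, which is continuous and lies below the zero of
$G_b$. We examine the second condition at the two ends of this curve.

\begin{enumerate}
\item[1)] At $m_0^2=0$ and $\xi=2.8$ we have $G_b=0.53$ and $\hat G_b<0.075$.
Hence $\xi(0)>2.8$, and so $G_\tau<0<\hat G_\tau$.
\item[2)] At $m_0^2=3$ we have $\xi(3)<11.6$, and so $G_\tau>4.4$. The function
$\hat G_\tau^2$ is convex in $\xi$, being the square of a linear function
divided by a positive linear function. Since $\hat G_\tau=1.19$ at $\xi=1.98$
and $\hat G_\tau=1.81$ at $\xi=14.2$, we get $G_\tau>\hat G_\tau$.
\end{enumerate}

By the intermediate value theorem both conditions hold at some point of the
curve. The argument has a wide margin. Suppose that each of the six
coefficients in eq.~(\ref{G}) is changed by up to $10\%$, and that $\hat G_b$
and $\hat G_\tau$ are multiplied by positive factors of at most $1.4$. In
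step~1) we still have $G_b>0.17$ and $G_\tau<0$. In step~2) we have $\xi<14.2$
and $G_\tau>2.6$. The conclusion is unchanged.

To find the point, we evaluate $\hat G_b$ and $\hat G_\tau$, invert
eq.~(\ref{G}),
\[
z=0.243-0.288\,\hat G_b+0.622\,\hat G_\tau,\qquad
\xi=4.419-2.603\,\hat G_b+1.608\,\hat G_\tau ,
\]
and repeat. The result, listed in the first column of table~\ref{sol}, is
\begin{equation}
m_0=0.84\,m_{1/2},\qquad A_0=0,\qquad\tan\beta=6.8,\qquad\mu=-0.76\,m_{1/2}.
\end{equation}
At this point the Jacobian of $(G_b-\hat G_b,\,G_\tau-\hat G_\tau)$ splits into
two blocks. One holds the derivatives of the real parts with respect to
$(m_0^2,{\rm Re}\,\xi)$, and the other those of the imaginary parts with
respect to $(a_0,{\rm Im}\,\xi)$. They are
\begin{equation}
\begin{pmatrix}1.15&-0.58\\2.10&-0.32\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}2.42&-0.58\\3.94&-0.32\end{pmatrix},
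\label{jac}
\end{equation}
with determinants $0.86$ and $1.5$. By the implicit function theorem,
$F_{\mu\mu}$ and $F_{\mu\tau}$ take all complex values in a neighborhood of
zero. Imaginary parts of $A_0$ and $\mu$ below one percent of $m_{1/2}$ are
enough to give $p$ and $q$ phases of order one.

\begin{table}[t]
\centering\small
\begin{tabular}{l|c|c|c}
&eq.~(\ref{zero})&I ($\delta=207^\circ$)&II ($\delta=0$)\\\hline
$m_0^2$&0.7104&0.7204&0.7586\\
$a_0$&0&$-0.0080$&0\\
$\xi$&5.144&$5.169-0.041i$&5.267\\
$\tan\beta$&6.8&6.8&7.0\\\hline
$F_{\mu\mu}\times10^4$&0&$-0.14-0.43i$&3.1\\
$F_{\mu\tau}\times10^4$&0&$8.4-12.7i$&42.8\\
$C_b$&0.0705&$0.0709-0.0008i$&0.0723\\
$C_\tau$&0.0591&$0.0589-0.0004i$&0.0579\\
$G_b=\hat G_b$&0.260&$0.260+0.003i$&0.261\\
$G_\tau=\hat G_\tau$&0.871&$0.888-0.021i$&0.949\\
$P\times10^4$&2.05&$2.07-0.06i$&2.14\\
$F_{\tau\tau}$&0.0320&$0.0329-0.0016i$&0.0365\\\hline
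$p$&&$-0.0632-0.2078i$&1.4575\\
$q$&&$0.3414-0.4736i$&1.5313\\
$\zeta$&&$0.1207+0.0036i$&0.1117\\
$\zeta'$&&0.0018&0.0016\\
$u_e$&&$0.5743-0.6544i$&1.2848\\
$u_\mu$&&$5.612+7.770i$&3.8096\\
$u_\tau$&&$4.869-0.018i$&4.6945\\\hline
$\tilde m_1$&&$3.127+0.969i$&0.823\\
$\tilde m_2$&&$-9.232$&$-8.671$\\
$\tilde m_3$&&50.247&50.147
\end{tabular}
\caption{The point where both entries vanish, and two fits. The $u_i$ are in
meV$^{1/2}$ and the $\tilde m_k$ in meV. Since $F_{\mu\mu}$ and $F_{\mu\tau}$
are small differences, the upper blocks should be checked by inserting their
listed values in eq.~(\ref{cond}).}
\label{sol}
\end{table}

We now turn to the data. The NuFit~7.0 best fit\cite{nufit} for normal
ordering, in the variant ``with ATM-IC23'', is
\begin{gather}
\sin^2\theta_{12}=0.3039,\quad\sin^2\theta_{23}=0.480,\quad
\sin^2\theta_{13}=0.02240,\quad\delta=207^\circ,\nonumber\\
\Delta m_{21}^2=74.51~{\rm meV}^2,\qquad\Delta m_{31}^2=2514~{\rm meV}^2 .
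\label{data}
\end{gather}
Write $M=U^*{\rm diag}(\tilde m_k)\,U^\dagger$, with $U$ in the standard form
and the Majorana phases included in the $\tilde m_k$. With
$\omega=u_e/u_\mu$, the matrix has the form~(\ref{texture}) if
\begin{gather}
u_\tau^2=M_{\tau\tau},\qquad u_\mu^2=M_{\mu\mu}-M_{e\mu}/\omega,\qquad
M_{e\tau}=\omega\,(M_{\mu\tau}-\zeta u_\mu u_\tau),\nonumber\\
M_{ee}=2\omega M_{e\mu}-\omega^2M_{\mu\mu}+\zeta'\omega^2u_\mu^2 .
\label{fit}
\end{gather}
We choose $\tilde m_2<0<\tilde m_3$ and solve these equations for the $u_i$ and
$\tilde m_1$. This fixes $p$ and $q$, and eq.~(\ref{cond}) then fixes the soft
terms. The soft terms feed back only through the small numbers $\zeta$ and
$\zeta'$.

The result is solution~I of table~\ref{sol}. Inserting its entries in
eq.~(\ref{texture}) gives
\begin{equation}
M_{\rm I}=\begin{pmatrix}
0.05+1.57i&-8.67-2.57i&-0.91-2.03i\\
-8.67-2.57i&19.94+0.49i&27.25-0.12i\\
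-0.91-2.03i&27.25-0.12i&23.70-0.17i
\end{pmatrix}{\rm meV}.
\end{equation}
To within $0.01$~meV in every entry, this equals
$U^*{\rm diag}(\tilde m_k)U^\dagger$ for the angles and phase of
eq.~(\ref{data}). The listed $\tilde m_k$ have the required splittings. All six
oscillation parameters are thus reproduced.

Complex parameters are not needed for the large angles. Solution~II is real and
gives
\begin{equation}
M_{\rm II}=\begin{pmatrix}
-0.89&2.24&8.56\\2.24&21.15&27.39\\8.56&27.39&22.04
\end{pmatrix}{\rm meV}.
\end{equation}
It has the same splittings and angles, but $\delta=0$. This value is
disfavored, although it lies inside the $3\sigma$ range.\cite{nufit}

In both solutions $|k_e-k_\mu|/|k_e+k_\mu|$ is about $8\times10^{-4}$, whereas
ref.~\citen{jvv} required this ratio to be of order one. That requirement was
derived by treating the loops as a small perturbation of the tree-level matrix,
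and here the two are equal in size. The price is a fine-tuning. The entry
$F_{\mu\mu}$ must be reduced from about $0.13$ to a few times $10^{-4}$, and
$F_{\mu\tau}$ from about $0.07$ to a few times $10^{-3}$. A random scan is
unlikely to find such a region.

Although soft parameters have been spent on the fit, a prediction remains.
Taking the determinant and the $\tau\tau$ minor of eq.~(\ref{texture}), we
obtain the sum rule
\begin{equation}
M_{\tau\tau}\,(M^{-1})_{\tau\tau}
=\frac{1-\zeta'p}{1-2q\zeta+p\zeta^2-\zeta'(p-q^2)}=1+O(m_\mu/m_\tau).
\label{sum}
\end{equation}
It relates $m_1$ to the Majorana phases and keeps $m_1$ away from zero. For
eq.~(\ref{data}) we have $|U_{\tau k}|^2=(0.215,0.276,0.508)$. If
$m_1<2$~meV, the triangle inequality gives $|M_{\tau\tau}|>22.5$~meV and
$|(M^{-1})_{\tau\tau}|>0.065$~meV$^{-1}$, so the left side exceeds $1.4$ in
modulus. The right side has modulus $1.09$ in solution~I, and nearby solutions
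therefore require $m_1>2$~meV. Solution~I itself has $m_1=3.3$~meV,
$\sum_km_k=63$~meV and $|M_{ee}|=1.6$~meV.

The overall mass scale enters the cancellation only logarithmically. Our choice
of $Q$ corresponds to $m_{1/2}\simeq9$~TeV and stop masses of $13$ and
$15$~TeV. At $\tan\beta\simeq7$ this is the range in which the MSSM gives a
Higgs mass near $125$~GeV,\cite{bgss} although we have not fitted that mass. We
then have $m_*\simeq2$~keV, and $|\epsilon_i|\simeq(0.05,0.5,0.02)$ in
solution~I. The phase of $\mu$ in this solution induces an electron electric
dipole moment. The one-loop estimate for a common superpartner mass
$\tilde m\simeq8$~TeV is
\[
|d_e|\simeq\frac{e\,(5g^2+g'^2)\,m_e\tan\beta\,|\arg\xi|}{384\pi^2\tilde m^2}
\simeq4\times10^{-30}\,e\,{\rm cm}.
\]
This is at the limit\cite{edm} of $4.1\times10^{-30}\,e\,$cm and falls as
$1/m_{1/2}^2$. The solution therefore predicts either a signal close to that
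limit or a somewhat heavier spectrum.

Finally, we state the accuracy of the result. Equation~(\ref{texture}) holds to
all orders, but the digits in table~\ref{sol} belong to eqs.~(\ref{F}),
(\ref{G}) and~(\ref{low}). We have omitted two-loop running, threshold
corrections, higher powers of $y_{b,\tau}$, and the loops with a gaugino and
slepton--Higgs mixing.\cite{gh} We estimate the last of these at about
$10^{-3}$ in $F$, against $C_{b,\tau}\simeq0.06$--$0.07$. Such corrections
exceed the required value of $F_{\mu\mu}$, so they move the solution. They do
not remove it as long as they stay within the margin found above and leave the
matrices~(\ref{jac}) well away from singular. They affect the fitted mass
matrix only through $\zeta$ and $\zeta'$, because $p$ and $q$ are defined with
the full $F$. A precise location of the region, and a study of its Higgs mass,
flavor bounds and vacuum stability, would need a complete spectrum calculation.

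\renewcommand{\refname}{\normalsize References}
\begin{thebibliography}{99}\small

\bibitem{hs} L.J. Hall and M. Suzuki, {\sl Nucl. Phys.} {\bf B231}, 419 (1984).

\bibitem{hempfling} R. Hempfling, hep-ph/9609528;
{\sl Nucl. Phys.} {\bf B478}, 3 (1996), hep-ph/9511288.

\bibitem{kn} D.E. Kaplan and A.E. Nelson, hep-ph/9901254.

\bibitem{ty} F. Takayama and M. Yamaguchi, hep-ph/9910320.

\bibitem{hirsch} M. Hirsch, M.A. D\'\i az, W. Porod, J.C. Rom\~ao and
J.W.F. Valle, {\sl Phys. Rev.} {\bf D62}, 113008 (2000), hep-ph/0004115.

\bibitem{jvv} A.S. Joshipura, R.D. Vaidya and S.K. Vempati,
{\sl Nucl. Phys.} {\bf B639}, 290 (2002), hep-ph/0203182.

\bibitem{cjp} E.J. Chun, D.-W. Jung and J.D. Park, hep-ph/0211310.

\bibitem{cmmm} A. Choudhury, S. Mitra, A. Mondal and S. Mondal,
{\sl JHEP} {\bf 02}, 004 (2024), arXiv:2305.15211.

\bibitem{ak} B.C. Allanach and C.H. Kom, arXiv:0712.0852.

\bibitem{dhg} H.K. Dreiner, M. Hanussek and S. Grab, arXiv:1005.3309.

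\bibitem{martin} S.P. Martin, hep-ph/9709356.

\bibitem{il} L.E. Ib\'a\~nez and C. L\'opez,
{\sl Nucl. Phys.} {\bf B233}, 511 (1984).

\bibitem{nufit} I. Esteban, M.C. Gonzalez-Garcia, M. Maltoni,
I. Martinez-Soler, J.P. Pinheiro and T. Schwetz, arXiv:2612.27390, table~2.

\bibitem{bgss} E. Bagnaschi, G.F. Giudice, P. Slavich and A. Strumia,
arXiv:1407.4081.

\bibitem{edm} T.S. Roussy {\it et al.}, {\sl Science} {\bf 381}, 46 (2023).

\bibitem{gh} Y. Grossman and H.E. Haber, {\sl Phys. Rev.} {\bf D59}, 093008
(1999); S. Davidson and M. Losada, {\sl Phys. Rev.} {\bf D65}, 075025 (2002).

\end{thebibliography}
\end{document}
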